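\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dd}{\,{\mathrm d}}
\newcommand{\db}{{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\car}{\Gamma}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}
\newcommand{\hX}{\widehat{X}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{defn*}{Definition}

\title[Brownian motions through characteristic points]
{Limits of Brownian motions through characteristic points of surfaces in
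three-dimensional contact sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We study the Brownian motions induced on a smooth closed surface by the
  Riemannian approximations to a three-dimensional contact sub-Riemannian
  manifold. Without any assumption on the characteristic set, we prove that
  they converge in law, for all times, from every starting point which is not
  a focus, and we show that convergence can fail from a focus. We determine
  which characteristic points, degenerate or not, are reached and how the
  limit continues from them. At a hyperbolic point, the continuation is not
  given by a Kirchhoff condition. It is governed by a planar Brownian motion
  which is observed in only two of four sectors, and the limit is not Markov.
\end{abstract}

\maketitle

\section{Introduction}
A surface in a three-dimensional contact sub-Riemannian manifold carries a
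singular foliation, whose singularities are the characteristic points.
Barilari, Boscain, Cannarsa and Habermann~\cite{BBCH} show that, on functions
supported away from these points, the Laplace--Beltrami operators induced by
the Riemannian approximations converge to an operator $\Delta_0$ acting along
the leaves. They prove that the associated diffusion avoids elliptic points
and can reach hyperbolic points, where it is killed. Barilari and
Habermann~\cite{BH} extend the convergence of the operators to higher
dimensions, again away from characteristic points. Barilari, Boscain and
Cannarsa~\cite{BBC} describe the foliation near characteristic points,
including degenerate ones. Adami, Boscain, Prandi and Tessarolo~\cite{ABPT}
analyse the self-adjointness of $\Delta_0$ on leaves ending at non-degenerate
points, and they note that Kirchhoff conditions at saddles have not been
studied for the heat equation. These works leave open what the approximating
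Brownian motions do once they come close to the characteristic set. The purpose
of this paper is to answer that question for every smooth closed surface.

Let $(M,D,g)$ be a smooth three-dimensional contact sub-Riemannian manifold,
with contact form $\omega$ normalised by $\db\omega|_D=-\vol_g$ and with Reeb
vector field $X_0$. Let $S$ be a smooth, closed and oriented surface embedded
in $M$. Declaring $\sqrt{\eps}X_0$ to be a unit vector orthogonal to $D$
induces a Riemannian metric $g_\eps$ on $S$. We write $h$ for the metric
obtained for $\eps=1$ and set $\alpha=\omega|_S$. After replacing $\eps$ by
$\eps/(1+\eps)$, which affects none of our statements, we have
\begin{equation*}
  g_\eps=h+\eps^{-1}\alpha\otimes\alpha\quad\mbox{for }\eps\in(0,1]\;.
\end{equation*}
We denote the Laplace--Beltrami operator of $(S,g_\eps)$ by $\Delta_\eps$ and
the Brownian motion with generator $\frac12\Delta_\eps$ by $B^\eps$. Norms,
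distances, gradients and divergences without a subscript refer to $h$.

Define the vector field $X$ by $\iota_X\vol_h=\alpha$. Its zeros form the
characteristic set $\car$, and its other orbits are the leaves of the
characteristic foliation. On $S\setminus\car$, the limiting operator
of~\cite{BBCH} is
\begin{equation*}
  \Delta_0=\hX^2+b\hX\;,\quad\mbox{where}\quad
  \hX=\frac{X}{|X|}\quad\mbox{and}\quad b=\frac{\dive X}{|X|}\;.
\end{equation*}
We call the diffusion on a leaf with generator $\frac12\Delta_0$ the canonical
process.

At $p\in\car$, the normalisation of $\omega$ gives $\dive X=\pm1$. Reversing
the orientation of $S$ changes the sign of $X$, but not the drift $b\hX$.
Whenever we work near $p$, we choose the orientation for which the
linearisation $A$ of $X$ at $p$ has trace one. The point $p$ is elliptic,
degenerate or hyperbolic according to whether $\det A$ is positive, zero or
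negative. An elliptic point is a focus if the eigenvalues of $A$ are not real,
and a node otherwise. Our main result reads as follows.

\begin{thm}\label{thm:main}
  Let $z\in S$ be any point which is not a focus. As $\eps\to0$, the Brownian
  motions $B^\eps$ started at $z$ converge in law on $C([0,\infty),S)$. The
  limit spends zero time in $\car$.
\end{thm}

The set $\car$ may be infinite, it may contain curves and points of infinite
degeneracy, and there may be saddle connections. To describe the limit, we
first determine where the canonical process is killed. If $p\in\car$ is not
elliptic, we write the eigenvalues of $A$ as
\begin{equation*}
  \lambda\geq1\quad\mbox{and}\quad-\rho\lambda\;,\qquad\mbox{where}\quad
  \rho=1-\frac1\lambda\in[0,1)\;.
\end{equation*}
Exactly two leaves issue from $p$ tangentially to the eigendirection of
$\lambda$. We call them the strong separatrices of $p$.

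\begin{defn*}
  An end of a leaf is called strong if it is the end at which a strong
  separatrix issues from a hyperbolic point. It is called weak if the leaf
  converges there to a characteristic point and the drift $b\hX$ is directed
  towards that point.
\end{defn*}

The next theorem extends the results of~\cite{BBCH} on elliptic and hyperbolic
points to all ends of all leaves.

\begin{thm}\label{thm:access}
  The canonical process reaches an end of its leaf in finite time with positive
  probability if and only if the end is strong or weak. Only countably many
  leaves have such an end.
\end{thm}

The limit $Z$ of the Brownian motions is accompanied by a hidden variable
$V\in[-\infty,\infty]$, which records the signed $g_\eps$-distance from
$B^\eps$ to the leaf it is following. Positive values refer to the side on
which $\alpha$ is positive. On each leaf which is not closed, we choose a
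positive solution $w$ of $\hX w=bw$ and write $V=w(Z)\eta$. The pair $(Z,V)$
evolves by the following rules.

\begin{itemize}
\item[(R1)] Away from $\car$, the process $Z$ is the canonical process, and
  $\db\eta=w(Z)^{-1}\db\beta'$ for an independent real Brownian motion
  $\beta'$. Infinite values of $\eta$ do not change.
\item[(R2)] Suppose that $Z$ is near a strong end at $p$ and that $V$ is finite.
  On both strong separatrices, which we label by $\pm$, let $s$ be the arc
  length from $p$. Normalise $w$ by $w(s)\sim s^{1/\lambda}$ as $s\to0$, set
  $\sigma=\int_0^sw^{-1}$, and encode $(Z,V)$ by
  \begin{equation*}
    \zeta=\pm(\sigma+\im\eta)^{1/(1+\rho)}\in\C\;.
  \end{equation*}
  These numbers lie in two opposite sectors of opening $\pi/(1+\rho)$, which
  we call visible. The two remaining sectors are hidden, and all their points
  stand for $Z=p$. Define $J$ by $J|\db\zeta|^2=\db s^2+w^2\db\eta^2$ in the
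  visible sectors and by $J=0$ in the hidden ones. Then $\zeta$ follows a
  planar Brownian motion $(\beta_u)$, and the time elapsed for $Z$ is
  $\int J(\beta_u)\dd u$.
\item[(R3)] At a strong end, if $V$ is infinite, then $Z$ is instantaneously
  reflected and $V$ does not change.
\item[(R4)] When $Z$ reaches a weak end at $p$, the variable $\eta$ has a
  non-zero limit, whose sign selects a side of the leaf. The process $Z$ turns
  onto the strong separatrix of $p$ lying on that side and starts afresh from
  $p$, with $V=\pm\infty$ of the same sign.
\end{itemize}

On a strong separatrix, we have $|b|=1/(\lambda s)+O(1)$. Thus, the canonical
process there is a Bessel process of order $1+1/\lambda\in(1,2]$ perturbed by a
bounded drift, which gives a meaning to the reflection in (R3) and to the start
from $p$ in (R4).

\begin{thm}\label{thm:limit}
  For $z\in S\setminus\car$, the rules {\rm(R1)--(R4)} with $(Z_0,V_0)=(z,0)$
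  define a continuous process $Z$ for all times, and $Z$ is the limit in
  Theorem~\ref{thm:main}.
\end{thm}

We say that $Z$ crosses a hyperbolic point if it moves from one of its strong
separatrices to the other within the union of their initial arcs.

\begin{propn}\label{propn:markov}
  Suppose that $S$ has a hyperbolic point $p$. Started on a strong separatrix
  close to $p$, the process $Z$ crosses $p$ with positive probability, but only
  finitely often in bounded time. After passing a weak end, it never crosses
  $p$. The limit laws in Theorem~\ref{thm:main} do not form a Markov family.
\end{propn}

In particular, no gluing condition at $p$ describes the limit, in contrast to
the diffusions on graphs obtained by Freidlin and Wentzell~\cite{FW}. A memory
of the side of a separatrix, as in (R4), also occurs for the noisy heteroclinic
networks of Bakhtin~\cite{bakhtin}, where the unperturbed motion is
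deterministic. Our last result shows that foci have to be excluded from
Theorem~\ref{thm:main}.

\begin{propn}\label{propn:focus}
  Started at a focus with eigenvalues $\frac12\pm\im\nu$, the Brownian motions
  converge in law along every sequence $\eps\to0$ for which $\nu\log\eps$
  converges modulo $2\pi$. For all small $c>0$, the Brownian motions started
  at the south pole of the ellipsoid $x^2+y^2/4+z^2/c^2=1$ in the Heisenberg
  group do not converge as $\eps\to0$.
\end{propn}

In Section~\ref{sec:family}, we bound the time spent near $\car$ uniformly in
$\eps$ and deduce tightness. Theorem~\ref{thm:access} is proved in
Section~\ref{sec:leaves}. In Section~\ref{sec:passage}, we follow the Brownian
motions through strong and weak ends, which yields Theorem~\ref{thm:limit} and
Proposition~\ref{propn:markov}. Characteristic starting points are treated in
Section~\ref{sec:start}, where the proof of Theorem~\ref{thm:main} is completed.
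Section~\ref{sec:heis} discusses two quadrics in the Heisenberg group and
establishes Proposition~\ref{propn:focus}.

\section{Family of Brownian motions on the embedded surface}\label{sec:family}
We construct Lyapunov functions near an arbitrary characteristic point and use
them to control the singular drift of $B^\eps$. The letters $c$ and $C$ denote
positive constants which do not depend on $\eps$.

Set $W=\sqrt{\eps+|X|^2}$. In an $h$-orthonormal frame starting with $\hX$, the
metric $g_\eps$ is $\operatorname{diag}(1,W^2/\eps)$. Hence,
$\Delta_\eps\varphi=W^{-1}\dive(W^{-1}((X\varphi)X+\eps\nabla\varphi))$, that is,
\begin{equation}\label{eq:L}
  L:=W^2\Delta_\eps=X^2+(\dive X-X\log W)X+\eps\left(\Delta_h-\nabla\log W\right)\;.
\end{equation}
Since $|\nabla W|\leq C$, we have $|X\log W|\leq C$ and
$\eps|\nabla\log W|\leq C\sqrt\eps$. In particular,
\begin{equation}\label{eq:basic}
  |\Delta_\eps\varphi|\leq\frac{C\|\varphi\|_{C^2}}{W}\quad\mbox{and}\quad
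  |\nabla_\eps\varphi|_{g_\eps}^2
  =\frac{(X\varphi)^2+\eps|\nabla\varphi|^2}{W^2}\leq|\nabla\varphi|^2\;.
\end{equation}

Around a non-elliptic point $p\in\car$, there are $C^4$ coordinates on a box
$|x|,|y|\leq\delta$ in which
\begin{equation}\label{eq:normal}
  X=\gamma(x,y)\left(x\,\pt_x-f(y)\left(1+xj(x,y)\right)\pt_y\right)\;,
\end{equation}
where $\gamma$, $f$ and $j$ are of class $C^3$, with $\gamma(p)=\lambda$,
$f(0)=0$ and $f'(0)=\rho$. If $p$ is hyperbolic, it suffices to take the
unstable and stable manifolds as axes. If $p$ is degenerate,
then~(\ref{eq:normal}) holds with $j=0$ by a theorem of Takens~\cite{takens}: a
smooth planar vector field with exactly one non-zero eigenvalue at a zero is,
for every $k$, locally $C^k$-conjugate to a field
$\gamma(y)x\,\pt_x+F(y)\pt_y$. We take $\delta$ so small that $\gamma$, $1+xj$
and $\dive X$ are positive, and that $|f'|\leq\rho'$ for some $\rho'<1$. Then
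$|X|\asymp|x|+|f|$.

The characteristic points in the box are the points $(0,y')$ with $f(y')=0$.
If such a point is not elliptic, its strong separatrices are the two halves of
the line $y=y'$. The non-elliptic points form a compact set, so it follows that
\begin{equation}\label{eq:diam}
  \mbox{the diameters of all strong separatrices are bounded away from zero.}
\end{equation}

Let $q=|x|$ if $p$ is not elliptic. If $p$ is elliptic, let $(x,y)$ be any
smooth coordinates centred at $p$, and let $q=\sqrt{x^2+y^2}$.

\begin{lemma}\label{lem:lyap}
  Every $p\in\car$ has a neighbourhood on which there are $C^2$ functions
  $\Phi_\eps$ with
  \begin{equation*}
    0\leq\Phi_\eps\leq C(q+\sqrt\eps)\;,\quad|\nabla\Phi_\eps|\leq C
    \quad\mbox{and}\quad L\Phi_\eps\geq q+\sqrt\eps\;.
  \end{equation*}
  If $p$ is not elliptic, then on this neighbourhood we also have
  \begin{equation}\label{eq:Ly}
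    Ly=-\Lambda f+O(|x|+\sqrt\eps)
    \quad\mbox{for a function }\Lambda\mbox{ with }\tfrac12\leq\Lambda\leq C\;.
  \end{equation}
\end{lemma}
\begin{proof}
  We start with the linearised problem. Identify $T_pS$ with $\R^2$ through the
  coordinates, write $|\xi|$ for the norm given by $h$ at $p$, and let $Y$ be
  the vector field $\xi\mapsto A\xi$. The model for $L$ is
  \begin{equation*}
    L_0\varphi=Y^2\varphi+(1-Y\log|\xi|)Y\varphi
    =|\xi|\,(Y+1)\left(\frac{Y\varphi}{|\xi|}\right)\;.
  \end{equation*}
  Put $Q=|\xi|$ and $\psi=1$ in the elliptic case. Otherwise, we have
  $A=\operatorname{diag}(\lambda,-\rho\lambda)$, and we put $Q=|\xi_1|$ and
  $\psi=|\xi_1|(\xi_1^2+\xi_2^2)^{-1/2}$. In both cases $0\leq Y\log\psi\leq C$
  where $Q>0$, and $P=|\xi|\psi$ is comparable to $Q$. Define
  \begin{equation*}
    \Phi^0(\xi)=\int_0^TP(\e^{-\theta A}\xi)\dd\theta
    \quad\mbox{and}\quad
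    m_T(\xi)=\frac{P(\e^{-TA}\xi)}{P(\xi)}\;.
  \end{equation*}
  Then $Y\Phi^0=P(1-m_T)$. As $T\to\infty$, we have $m_T\to0$ uniformly.
  Moreover, $|Ym_T|\leq Cm_T$ with $C$ independent of $T$, because $Y\log P$ is
  bounded. We fix $T$ so large that
  \begin{equation*}
    L_0\Phi^0\geq P\left(1-m_T-|Ym_T|\right)\geq P/2\;.
  \end{equation*}
  Note that $\Phi^0/Q$ extends to a smooth, positive function on
  $\R^2\setminus\{0\}$ which is homogeneous of degree zero.

  Now let $\xi$ be the coordinate vector of $X$, and set $\Phi=\Phi^0\circ\xi$,
  so that $\Phi\asymp q$. Let $o(1)$ denote terms which tend to zero at $p$,
  uniformly in $\eps$. We have $X\xi=(A+o(1))\xi$, $X^2\xi=(A^2+o(1))\xi$ and
  \begin{equation}\label{eq:XlogW}
    X\log W=Y\log|\xi|+o(1)+O(\eps/W^2)\;.
  \end{equation}
  In the non-elliptic case, $\xi_1=\gamma x$ also gives
  $X\xi_1=(\lambda+o(1))\xi_1$ and $X^2\xi_1=(\lambda^2+o(1))\xi_1$. Where
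  $q>0$, the first derivatives of $\Phi$ are bounded and its second derivatives
  are $O(1/q)$. Therefore,
  \begin{equation*}
    L\Phi=(L_0\Phi^0)\circ\xi+o(1)q+O(\eps/q)\;.
  \end{equation*}
  On a small neighbourhood of $p$, and for a large constant $K$, we obtain
  $L\Phi\geq cq$ wherever $q\geq K\sqrt\eps$.

  It remains to modify $\Phi$ where $q$ is small. Choose $C_1$ and then $K'>2K$
  such that $\Phi\leq(C_1-1)\sqrt\eps$ for $q\leq K\sqrt\eps$, and
  $\Phi\geq(C_1+2)\sqrt\eps$ for $q\geq K'\sqrt\eps/2$. On
  $\{q\leq K'\sqrt\eps\}$, we have $|Lx|\leq C\sqrt\eps$ and $|\nabla x|\geq c$.
  For large $N$, the function
  \begin{equation*}
    \widetilde\Phi=\sqrt\eps\left(C_1+\e^{N(x/\sqrt\eps-K')}\right)
  \end{equation*}
  thus satisfies $L\widetilde\Phi\geq c\sqrt\eps$ on this set, and it takes
  values in $[C_1\sqrt\eps,(C_1+1)\sqrt\eps]$. Let $\chi$ be smooth and convex
  with $\chi(t)=|t|$ for $|t|\geq1$. On $\{q\leq K'\sqrt\eps\}$, we replace
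  $\Phi$ by the regularised maximum
  \begin{equation*}
    \frac12\left(\Phi+\widetilde\Phi
      +\sqrt\eps\,\chi\left(\frac{\Phi-\widetilde\Phi}{\sqrt\eps}\right)\right)\;.
  \end{equation*}
  This equals $\widetilde\Phi$ for $q\leq K\sqrt\eps$ and $\Phi$ for
  $q\geq K'\sqrt\eps/2$. In between, its image under $L$ dominates a convex
  combination of $L\Phi$ and $L\widetilde\Phi$. A constant multiple of the
  resulting function is the required $\Phi_\eps$.

  For~(\ref{eq:Ly}), we use $Xy=-(\lambda+o(1))f$ and
  $X^2y=(\rho\lambda^2+o(1))f$. Since
  $Y\log|\xi|=-\rho\lambda+O(|\xi_1|/|\xi|)$, formulae~(\ref{eq:L})
  and~(\ref{eq:XlogW}) give $Ly=-(\lambda+o(1))f+O(|x|+\sqrt\eps)$.
\end{proof}

\begin{propn}\label{propn:occupation}
  The function
  \begin{equation*}
    I(t)=\sup_{\eps\in(0,1]}\sup_{z\in S}\E_z\int_0^t\frac{\db u}{W(B^\eps_u)}
  \end{equation*}
  is finite and tends to zero as $t\to0$. The laws of $B^\eps$, for all
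  $\eps\in(0,1]$ and all starting points, form a tight family on
  $C([0,\infty),S)$.
\end{propn}
\begin{proof}
  Let $p\in\car$, let $U$ be a neighbourhood as in Lemma~\ref{lem:lyap}, and let
  $r>0$. Choose a smooth non-decreasing function $\chi_r$ which is the identity
  on $[0,r]$, is constant on $[2r,\infty)$ and is at most $2r$. Where
  $\Phi_\eps\geq r$, we have $W\geq cr$. Hence, for a constant $C_r$ independent
  of $\eps$,
  \begin{equation*}
    \Delta_\eps\left(\chi_r\circ\Phi_\eps\right)
    \geq\frac{q+\sqrt\eps}{W^2}-C_r\;.
  \end{equation*}
  If $p$ is elliptic, then $q+\sqrt\eps\asymp W$, and we put
  $G=\chi_r\circ\Phi_\eps$. Otherwise, we take a smooth cut-off
  $0\leq\chi\leq1$ which is one on $[-1,1]$ and supported in $[-2,2]$, and a
  function $\Theta(y)$ with
  \begin{equation*}
    \Theta'=-\chi\left(\frac fr\right)\frac{f}{\sqrt{f^2+\eps}}\;.
  \end{equation*}
  Where $|f|\leq r$, we have $|\Theta''|\leq\eps(f^2+\eps)^{-3/2}$,
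  and~(\ref{eq:Ly}) yields $L\Theta\geq\frac12|f|-C(|x|+\sqrt\eps)$. Elsewhere,
  $|\Delta_\eps\Theta|$ and $1/W$ are at most $C_r$. We put
  $G=C_2\,\chi_r\circ\Phi_\eps+\Theta$ for a large constant $C_2$.

  In both cases, $\Delta_\eps G\geq c/W-C_r$ with $c$ independent of $r$. The
  oscillation of $G$ is at most $Cr$, plus the Lebesgue measure of
  $\{y:0<|f(y)|\leq2r\}$ in the second case. It therefore tends to zero with
  $r$, uniformly in $\eps$. Applying Dynkin's formula and optimising over $r$,
  we find a function $\varpi$ with $\varpi(0+)=0$ such that, uniformly in $\eps$
  and in the starting point,
  \begin{equation}\label{eq:local}
    \E\int_0^{t\wedge\tau}W(B^\eps_u)^{-1}\dd u\leq\varpi(t)\;,
  \end{equation}
  where $\tau$ is the exit time from $U$. The same bound is obvious near a
  non-characteristic point. By compactness, (\ref{eq:local}) holds for the exit
  time $\tau$ from the ball of some fixed radius around the starting point.

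  We embed $S$ in a Euclidean space and apply It\^o's formula to the coordinate
  functions. By~(\ref{eq:basic}), for every stopping time $\tau'\leq t$,
  \begin{equation}\label{eq:displacement}
    \E\sup_{u\leq\tau'}d(B^\eps_u,B^\eps_0)
    \leq C\sqrt t+C\,\E\int_0^{\tau'}W(B^\eps_u)^{-1}\dd u\;.
  \end{equation}
  Taking $\tau'=t\wedge\tau$ shows that $\Prob(\tau\leq t)\leq\frac12$ for small
  $t$. Let $I_\eps(t)\leq t/\sqrt\eps$ be the inner supremum in the definition
  of $I(t)$. The strong Markov property gives
  $I_\eps(t)\leq\varpi(t)+\frac12I_\eps(t)$. So $I(t)\leq2\varpi(t)$ for small
  $t$, and $I$ is finite by subadditivity. Tightness follows
  from~(\ref{eq:displacement}) with $\tau'=t$, the strong Markov property and
  Aldous' criterion~\cite{aldous}.
\end{proof}

We shall use repeatedly the consequence that, for all $r,t>0$,
\begin{equation}\label{eq:time}
  \E\left|\{u\leq t:W(B^\eps_u)\leq r\}\right|\leq rI(t)\;.
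\end{equation}

\section{Canonical stochastic process on the leaves}\label{sec:leaves}
We set up the notion of convergence which keeps track of the hidden variable,
verify it along arcs of leaves, and prove Theorem~\ref{thm:access}.

For $z\notin\car$, let $\eta_z$ be a $C^1$ function near $z$ which vanishes on
the local leaf through $z$ and satisfies $\db\eta_z=\alpha$ at $z$. For
$v\in[-\infty,\infty]$, we write
\begin{equation*}
  z_\eps\rightsquigarrow(z,v)\quad\mbox{if}\quad
  z_\eps\to z\quad\mbox{and}\quad\eta_z(z_\eps)/\sqrt\eps\to v\;.
\end{equation*}
This does not depend on the choice of $\eta_z$. A \emph{cell} is a compact set
$K$ of one of three kinds:
\begin{itemize}
\item an embedded arc of a leaf;
\item a strong cell, made of a hyperbolic point and short initial arcs of its
  two strong separatrices;
\item a weak cell, made of the point $p$ at a weak end, a short final arc of
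  that end, and short initial arcs of the two strong separatrices of $p$.
\end{itemize}
Through each of the two or three endpoints of $K$, we fix a short transversal
$C^1$ arc. Let $T^\eps$ be the first time at which $B^\eps$ hits one of these
transversals, and let $z'$ be the corresponding endpoint. Let $T$ be the first
time at which $Z$ hits an endpoint.

We say that \emph{convergence holds in $K$} if the following is true for every
$z\in K\setminus\car$ which is not an endpoint and which, for a weak cell, lies
on the weak arc. Whenever $B^\eps$ starts at points
$z_\eps\rightsquigarrow(z,v)$ and $(Z,V)$ starts at $(z,v)$, we have the
convergence in law
\begin{equation*}
  \left(B^\eps_{\cdot\wedge T^\eps},\,T^\eps,\,
    \eta_{z'}(B^\eps_{T^\eps})/\sqrt\eps\right)
  \to\left(Z_{\cdot\wedge T},\,T,\,V_T\right)\;.
\end{equation*}
As this is required for all such families $(z_\eps)$, the strong Markov property
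and Skorokhod's representation theorem extend it to any finite succession of
cells.

\begin{lemma}\label{lem:arc}
  Convergence holds in every arc.
\end{lemma}
\begin{proof}
  Take flow box coordinates $(s,\eta)$ around the arc, with $\pt_s=\hX$ and with
  the arc lying in $\{\eta=0\}$. Then $\alpha=w(s,\eta)\dd\eta$, and Cartan's
  formula $\mathcal{L}_{\hX}\alpha=b\alpha$ gives $\pt_sw=bw$. We substitute
  $\eta=\eta(z_\eps)+\sqrt\eps\,u$. In the coordinates $(s,u)$, the metrics
  $g_\eps$ converge smoothly on compact sets to
  \begin{equation}\label{eq:warped}
    \db s^2+w(s,0)^2\dd u^2\;,
  \end{equation}
  whose Brownian motion is the process of (R1). The claim follows from the
  continuous dependence of stochastic differential equations on their
  coefficients, because $s$ crosses an endpoint immediately after hitting it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:access}]
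  Let $\tau$ be the lifetime of the canonical process $Z$. By
  Lemma~\ref{lem:arc}, Proposition~\ref{propn:occupation} and Fatou's lemma,
  $\int_0^{t\wedge\tau}|b(Z_u)|\dd u$ is almost surely finite for every $t$. On
  $\{\tau<\infty\}$, the arc length coordinate of $Z$ therefore has a finite
  limit. Hence, an accessible end has finite length and converges to a point
  $p$, which must be characteristic.

  A weak end is accessible by comparison with Brownian motion. At a strong end,
  $w\asymp s^{1/\lambda}$, so both $w$ and $1/w$ are integrable, and the end is
  accessible by Feller's test.

  Consider any other end converging to $p$. It is approached as the flow
  parameter $\theta$ of $X$ tends to $-\infty$, and $p$ is elliptic or
  degenerate. It is enough to show that the scale integral
  $\int w^{-1}\dd s=\int|X|w^{-1}\dd\theta$ diverges at the end. Since
  $X\log w=\dive X\to1$, we have $w=\e^{(1+o(1))\theta}$, so it suffices that
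  $|X|\geq c\e^{\kappa\theta}$ for some $\kappa<1$. This holds if $p$ is
  elliptic, as the eigenvalues of $A$ then have real parts in $(0,1)$. It also
  holds if $p$ is degenerate and $y\not\equiv0$ in~(\ref{eq:normal}), because
  then $|X|\geq c|f|>0$ and $X\log|f|=-\gamma f'\to0$. In the remaining case,
  the leaf is a strong separatrix with $\lambda=1$. Then $w\asymp s$, and the
  integral diverges as well.

  Hyperbolic points are isolated, so there are countably many strong ends.
  Elliptic points are sources of $X$, so every weak end converges to a point in
  one of finitely many boxes~(\ref{eq:normal}). As $|x|$ increases along the
  flow, the leaf contains one of the countably many components of
  $\{x=0,\,f\neq0\}$.
\end{proof}

\section{Passage through characteristic points}\label{sec:passage}
We show that convergence holds in strong and in weak cells, and we then prove
Theorem~\ref{thm:limit} and Proposition~\ref{propn:markov}. Two classical
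results are needed.

The first is Hartman's theorem~\cite{hartman}, see also Chicone and
Swanson~\cite{CS}. A $C^2$ planar vector field is $C^1$-conjugate to its
linearisation near any zero at which no eigenvalue is purely imaginary or zero.
This applies at elliptic and at hyperbolic characteristic points.

The second is due to Ahlfors and Bers~\cite{AB}. For measurable $\mu$ on $\C$
with $|\mu|\leq k_0<1$, let $\Psi$ be the quasiconformal homeomorphism of $\C$
with Beltrami coefficient $\mu$ which fixes $0$ and $1$. If
$|\mu_\eps|\leq k_0$ and $\mu_\eps\to\mu$ almost everywhere, then the
corresponding maps $\Psi_\eps$ and their inverses converge locally uniformly to
$\Psi$ and its inverse. We apply this to locally bi-Lipschitz,
orientation-preserving parametrisations $\phi_\eps$ of open subsets of $S$ by
planar domains. We take for $\mu_\eps$ the Beltrami coefficient of
$\phi_\eps^*g_\eps$, extended by zero. The map $\Psi_\eps\circ\phi_\eps^{-1}$ is
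then conformal for $g_\eps$. By conformal invariance, see
\cite[Chapter~V]{RY}, it sends $B^\eps$ to a time-changed planar Brownian
motion. We refer to this as \emph{straightening} the chart $\phi_\eps^{-1}$.

\begin{lemma}\label{lem:strong}
  Convergence holds in every strong cell.
\end{lemma}
\begin{proof}
  In positively oriented linearising coordinates on a square $|x|,|y|\leq\delta$
  containing the cell in its interior, we have
  \begin{equation*}
    X=\lambda(x\,\pt_x-\rho y\,\pt_y)\quad\mbox{and}\quad
    \alpha=a\,(x\dd y+\rho y\dd x)\;,
  \end{equation*}
  where $a>0$ and the coefficients of $h$ are continuous. We scale the
  coordinates so that $|\pt_x|=a=1$ at $p$, and we write $k$ for $|\pt_y|$ at
  $p$. For $x>0$, the function $x^\rho y$ is a first integral and
  $\alpha=ax^{1-\rho}\dd(x^\rho y)$. Thus, on the positive $x$-axis, the
  functions in (R2) are given by $w=ax^{1-\rho}$ and
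  $\sigma'(x)=|\pt_x|\,x^{\rho-1}/a$. In particular, $\sigma\asymp x^\rho$.

  \smallskip\noindent\emph{Step 1: an almost conformal chart.}
  On the wedge $|y|\leq x$, we put $t=y/x$ and
  \begin{equation*}
    F=\sigma(x)(1-t^2)+\im\,\frac{x^\rho y}{\sqrt\eps}\;,\qquad
    \zeta_\eps=F^{1/(1+\rho)}\;.
  \end{equation*}
  On the wedge $|x|\leq y$, we put $t=x/y$ and
  \begin{equation*}
    G=\eps^{\frac{\rho-1}{2\rho}}y^{1/\rho}
    \left(k(1-t^2)-\im\,\frac{x}{\sqrt\eps}\right)\;,\qquad
    \zeta_\eps=\im\,G^{\rho/(1+\rho)}\;.
  \end{equation*}
  On the two opposite wedges, we use the same formulae with $(x,y,\zeta_\eps)$
  replaced by $(-x,-y,-\zeta_\eps)$ and with the function $\sigma$ of the other
  separatrix. We call the wedges around the $x$-axis strong and the other two
  weak. On the diagonals, $F$ and $G$ are imaginary and $|G|^\rho=|F|$, so the
  definitions agree. In each wedge, the imaginary part of $F$ or $G$ labels the
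  leaves, and the real part is strictly monotone along them. Hence, $\zeta_\eps$
  is a homeomorphism onto its image. It maps the strong wedges into the visible
  sectors and the weak wedges into the hidden sectors.

  Let $\vartheta=(x\dd y+\rho y\dd x)/\sqrt\eps$, so that
  $g_\eps=h+a^2\vartheta^2$. In the first wedge,
  $\db y=-\rho t\dd x+(\sqrt\eps/x)\vartheta$ and
  \begin{equation*}
    x^{1-\rho}\dd F=
    \left((1-t^2)x^{1-\rho}\sigma'+2(1+\rho)t^2\frac{\sigma}{x^\rho}\right)\db x
    +\left(\im-2t\frac{\sigma}{x^\rho}\frac{\sqrt\eps}{x}\right)\vartheta\;.
  \end{equation*}
  In the second wedge, $\rho\dd x=-t\dd y+(\sqrt\eps/y)\vartheta$, and $\db G$ is
  a positive multiple of
  \begin{equation*}
    k\left(1+(1+2\rho)t^2\right)\db y
    -\left(\im+2kt\frac{\sqrt\eps}{y}\right)\vartheta\;.
  \end{equation*}
  Outside the core $\{\max(|x|,|y|)\leq\sqrt\eps\}$, the metric $g_\eps$ is
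  comparable to $\db x^2+\vartheta^2$ in the first wedge and to
  $\db y^2+\vartheta^2$ in the second. So $\zeta_\eps$ has uniformly bounded
  dilatation outside the core. The same formulae show that the dilatation tends
  to one along any points for which
  \begin{equation}\label{eq:good}
    t\to0\;,\quad y\to0\quad\mbox{and}\quad\max(|x|,|y|)/\sqrt\eps\to\infty\;.
  \end{equation}
  Indeed, along such points $g_\eps$ is asymptotic to
  $|\pt_x|^2\db x^2+a^2\vartheta^2$ and to $k^2\db y^2+\vartheta^2$, respectively.

  \smallskip\noindent\emph{Step 2: the limiting domain.}
  By symmetry, we may assume that $z$ lies on the positive $x$-axis and that
  $v\geq0$.

  If $v$ is finite, we use the chart $\widetilde\zeta_\eps=\zeta_\eps$. We let
  $\Omega$ be the plane with the origin and the parts $\sigma\geq\sigma(\pm\delta)$
  of the visible sectors removed. The image of the core shrinks to the origin,
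  since there $|F|\leq C\eps^{\rho/2}$ and $|G|\leq C\sqrt\eps$. If $F$ is
  bounded, then $|y|^{1+\rho}\leq C\sqrt\eps$. If $G$ is bounded, then
  $y\leq C\eps^{(1-\rho)/2}$ when $t^2\leq\frac12$, and
  $y^{1+\rho}\leq C\sqrt\eps$ otherwise. For a fixed value of $F$ with $\re F>0$,
  we have $x\geq c$. For a fixed value of $G$ with $\re G>0$, we have
  $y\geq c\eps^{(1-\rho)/2}$ and $|x|\leq C\sqrt\eps$. In both of these
  cases~(\ref{eq:good}) holds.

  If $v=\infty$, then $v_\eps=\ima F(z_\eps)\to\infty$, while
  $\kappa=\sqrt\eps\,v_\eps\to0$. On the quadrant $x,y>0$, we use the chart
  $\widetilde\zeta_\eps=\zeta_\eps^{1+\rho}-\im v_\eps$. We let
  $\Omega=\{\re\zeta<\sigma(\delta)\}$ and call its part $\re\zeta<0$ hidden. In
  the strong wedge, $\widetilde\zeta_\eps=F-\im v_\eps$. In the weak wedge,
  \begin{equation*}
    \widetilde\zeta_\eps=\im\,\frac{x^\rho y}{\sqrt\eps}
    \left(1+\im k(1-t^2)\frac{\sqrt\eps}{x}\right)^\rho-\im v_\eps\;.
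  \end{equation*}
  Suppose that $\widetilde\zeta_\eps$ is bounded. Then $x^\rho y\sim\kappa$ in
  both wedges, which excludes the core and the axes. In the weak wedge, we
  further have $\re\widetilde\zeta_\eps\sim-\rho k(1-t^2)\kappa/x$. Hence,
  $y\leq C\kappa^{1-\rho}$ in the weak wedge when $t^2\leq\frac12$, and
  $y^{1+\rho}\leq C\kappa$ in all other cases. A fixed positive value of
  $\re\widetilde\zeta_\eps$ forces $x\geq c$. A fixed negative value forces
  $x\leq C\kappa$ and $y\geq c\kappa^{1-\rho}$. Again, (\ref{eq:good}) holds.

  In either case, $y\to0$ uniformly where $\widetilde\zeta_\eps$ is bounded, and
  in the strong wedges $|\sigma-\re F|\leq C|y|^\rho$. It follows that the
  boundary of the image of $\widetilde\zeta_\eps$ leaves every compact subset of
  $\Omega$. As $\Omega$ is connected and contains
  $\zeta_0=\lim\widetilde\zeta_\eps(z_\eps)$, the inverse $\phi_\eps$ of
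  $\widetilde\zeta_\eps$ is eventually defined on every compact subset of
  $\Omega$. It converges locally uniformly to the map $\Pi$ which sends the
  hidden part to $p$ and a visible point to the point of the separatrix with the
  same value of $\sigma$. Its Beltrami coefficients are locally uniformly bounded
  away from one and tend to zero almost everywhere.

  \smallskip\noindent\emph{Step 3: the Brownian motions and their clocks.}
  Let $\beta$ be a planar Brownian motion started at $\zeta_0$, and let $U$ be
  the first time at which $\Pi(\beta)$ hits an endpoint of the cell. As $\beta$
  avoids the origin when $v$ is finite, the path stays in a fixed
  $\Omega'\Subset\Omega$ until slightly after $U$, outside an event of
  arbitrarily small probability. We straighten the chart over $\Omega'$. Then
  $\Psi_\eps$ tends to the identity, and we can realise $B^\eps$ by
  \begin{equation*}
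    B^\eps_{\mathsf{t}_\eps(u)}=\phi_\eps\circ\Psi_\eps^{-1}(\beta^\eps_u)\;,
    \qquad\mathsf{t}_\eps(u)=\int_0^uJ_\eps(\beta^\eps_{u'})\dd u'\;.
  \end{equation*}
  Here, $\beta^\eps-\beta$ is a constant tending to zero, and
  $J_\eps|\db\zeta|^2$ is the metric $g_\eps$ in the straightened chart. Thus,
  $B^\eps\circ\mathsf{t}_\eps\to\Pi(\beta)$ uniformly.

  Near a visible point, the harmonic maps $\Psi_\eps\circ\widetilde\zeta_\eps$
  converge locally uniformly in the coordinates $(s,u)$ of Lemma~\ref{lem:arc},
  in which the metrics converge smoothly. By interior elliptic estimates, they
  converge in $C^1$. Hence, on the open visible part, $J_\eps$ converges locally
  uniformly to the conformal factor $J$ of~(\ref{eq:warped}), which is bounded
  on $\Omega'$. We put $J=0$ on the hidden part and
  $\mathsf{t}(u)=\int_0^uJ(\beta_{u'})\dd u'$.

  Insert into $\mathsf{t}_\eps$ a continuous cut-off which is zero when
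  $d(\Pi(\beta),p)\leq r$ and one when $d(\Pi(\beta),p)\geq2r$. The resulting
  integrals converge uniformly, and their limits are at most $\mathsf{t}$. What
  is left out is time spent by $B^\eps$ in $\{W\leq Cr\}$. If this exceeds some
  $\tau>0$ while the cut-off integral is at most $t_0$, then $B^\eps$ spends time
  $\tau$ in that set before time $t_0+\tau$. By~(\ref{eq:time}), this has
  probability $O(r)$. Letting $r\to0$, we see that
  $\mathsf{t}_\eps\to\mathsf{t}$ uniformly in probability.

  The path $\Pi(\beta)$ is constant on every interval on which $\mathsf{t}$ is
  constant, so $\Pi(\beta)=Z\circ\mathsf{t}$ for a continuous process $Z$, and
  $B^\eps\to Z$ uniformly in probability. For finite $v$, this is the process of
  (R2). For $v=\infty$, the process $\sigma(Z)$ is a time change of the positive
  part of $\re\beta$, which is the reflected process of (R3). Finally, $\beta$
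  crosses the curve over an endpoint immediately after $U$. This gives the
  convergence of $T^\eps$ and of the exit value of $\ima F$, and hence of the
  hidden variable.
\end{proof}

\begin{lemma}\label{lem:weak}
  Convergence holds in every weak cell.
\end{lemma}
\begin{proof}
  We use positively oriented coordinates~(\ref{eq:normal}) in which the weak arc
  lies on the positive $y$-axis, so that $f>0$ on $(0,\delta]$. Set
  $m(y)=\exp(-\int_y^\delta1/f)\leq1$. From $|f'|\leq\rho'$, we obtain
  \begin{equation}\label{eq:fm}
    y\geq f\geq cm^{\rho'}\geq cm\;.
  \end{equation}
  Since $X(xm)=O(x^2)$, we can normalise $w$ so that $\alpha=w\dd(xm)$ along the
  arc. In Lemma~\ref{lem:arc}, the variable $\eta$ is then the limit of
  $xm/\sqrt\eps$. The function $w$ increases towards $p$, so $1/w$ is bounded
  near the end, and $\eta$ has a limit $\eta_*$ when $Z$ reaches $p$. Given the
  path of $Z$ up to that time, $\eta_*$ is either infinite or a non-degenerate
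  Gaussian variable. Thus $\eta_*\neq0$, as asserted in (R4).

  Fix $N$ large and then $r$ small. By Lemma~\ref{lem:arc}, we have convergence
  until the process reaches either the weak endpoint or the level $y=r$. Outside
  an event whose probability vanishes as $r\to0$ and then $N\to\infty$, the
  second alternative occurs only when $Z$ goes on to $p$, and at that level
  $\eta$ has the sign of $\eta_*$ and modulus greater than $3/N$. We treat the
  positive sign, the other being symmetric. So we restart $B^\eps$ at a point
  $(x_\eps,r)$ with $x_\eps\to0$ and $x_\eps m(r)\geq3\sqrt\eps/N$.

  Let $\tau$ be the exit time from $\{|x|<r,\,0<y<\sqrt r\}$. By
  Lemma~\ref{lem:lyap}, we have $L(C_3\Phi_\eps-y)\geq cW$ in this set for a large
  constant $C_3$. For small $\eps$, Dynkin's formula gives
  \begin{equation}\label{eq:corner}
    \E\,y(B^\eps_\tau)+\E\int_0^\tau W(B^\eps_u)^{-1}\dd u\leq Cr\;.
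  \end{equation}
  Hence, $\E\tau\leq Cr$, and the exit is through $y=\sqrt r$ with probability
  $O(\sqrt r)$.

  On the quadrant $x,y>0$, consider $H=\log(xm(y))$. We have $XH=-\gamma xj$,
  $|\nabla H|\leq C(x^{-1}+f^{-1})$ and $|\nabla^2H|\leq C(x^{-2}+f^{-2})$. Where
  $xm\geq\sqrt\eps/N$, the bound~(\ref{eq:fm}) gives
  $\eps x^{-2}\leq N^2m^2\leq C_Nf$ and
  $\eps f^{-2}\leq N^2x^2m^2f^{-2}\leq C_Nx$. On this set, therefore,
  \begin{equation*}
    |\Delta_\eps H|+|\nabla_\eps H|^2_{g_\eps}
    \leq\frac{C}{W^2}\left(x+\eps x^{-2}+\eps f^{-2}\right)\leq\frac{C_N}{W}\;.
  \end{equation*}
  We apply It\^o's formula until $H(B^\eps)$ has changed by one, and
  use~(\ref{eq:corner}). With probability at least $1-C_Nr$, such a change does
  not occur before $\tau$, and then $B^\eps$ stays in the open quadrant.

  Consequently, with probability $1-O(\sqrt r)-C_Nr$, the exit point is $(r,y)$
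  with $|\log(rm(y))-\log(x_\eps m(r))|\leq1$. This implies $m(y)\to0$, so
  $y\to0$. By~(\ref{eq:fm}), it also implies $y\geq c(\sqrt\eps/N)^{\rho'}$, so
  $y/\sqrt\eps\to\infty$. In other words,
  $B^\eps_\tau\rightsquigarrow((r,0),+\infty)$. From there, we have convergence
  until the endpoint of the strong separatrix is reached. This follows from
  Lemma~\ref{lem:strong} if $p$ is hyperbolic. If $p$ is degenerate, it follows
  from Lemma~\ref{lem:arc} and the inaccessibility of $p$ along that leaf.

  The piece of $B^\eps$ between the levels $y=r$ and $x=r$ has duration and
  diameter tending to zero in probability as $r\to0$, uniformly for small
  $\eps$. The same holds for the corresponding piece of $Z$ under (R4). The
  pieces before and after it converge. We conclude by letting $\eps\to0$, then
  $r\to0$, and then $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
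  We prove the convergence more generally for starting points
  $z_\eps\rightsquigarrow(z,v)$ and $(Z_0,V_0)=(z,v)$. For each strong or weak
  end, fix a cell and a shorter inner arc of that end, staying away from the
  endpoints of the cell. We construct $Z$ in steps. If the current point lies in
  such an inner arc, we run $(Z,V)$ until it hits an endpoint of the associated
  cell. Otherwise, we use the arc centred at the current point whose half-length
  is the minimum of a small constant, depending on the leaf, and half the length
  to the nearer end. Let $T_n$ be the time at which step $n$ ends, and let
  $T^\eps_n$ be the corresponding time for $B^\eps$.

  By Lemmas~\ref{lem:arc}, \ref{lem:strong} and~\ref{lem:weak}, the first $n$
  steps converge in law for every $n$. By Proposition~\ref{propn:occupation},
  the laws of $(B^\eps,T_1^\eps,T_2^\eps,\dots)$ are tight. Every limit point
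  consists of a continuous path on $[0,\infty)$ and times $T_n$, and up to
  $T_\infty=\sup_nT_n$ the path is distributed as $Z$. It remains to show that
  $T_\infty=\infty$.

  Suppose that $T_\infty<\infty$, so that $Z$ extends continuously to
  $T_\infty$. The process leaves a characteristic point only along its strong
  separatrices, and it has to run through the whole of one of them to reach a
  different characteristic point. By~(\ref{eq:diam}) and continuity, it visits
  only finitely many characteristic points, and hence finitely many leaves. So
  only finitely many strong or weak cells are used. Each use of one of them
  displaces $Z$ by a definite distance, so each is used finitely often. From some
  step on, $Z$ is thus the canonical process on a single leaf, and all steps
  start outside the inner arcs. Infinitely many such steps can occur in finite
  time only if the canonical process reaches an end which is neither strong nor
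  weak. This contradicts Theorem~\ref{thm:access}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propn:markov}]
  Under (R2), a crossing corresponds to a passage of $\beta$ from one visible
  sector to the other, which has positive probability. The closures of the two
  sectors meet only at the origin, which $\beta$ avoids. So there are finitely
  many crossings in each step, and there are finitely many steps in bounded
  time. After a weak end, $V$ is infinite for ever, and (R3) excludes crossings.

  Now start on a stable separatrix of $p$, close to $p$. For some fixed $t$, with
  positive probability $Z$ has passed the weak end by time $t$ and $Z_t$ lies on
  a strong separatrix close to $p$. On this event, a later crossing has
  conditional probability zero. It has positive probability under the limit law
  started at $Z_t$, so the Markov property fails.
\end{proof}

\section{Brownian motions started at characteristic points}\label{sec:start}
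We complete the proof of Theorem~\ref{thm:main} by determining how the Brownian
motions leave a small neighbourhood of their starting point $p\in\car$.

We begin with an elliptic point. Take linearising coordinates which are
orthonormal at $p$. Let $E$ be an ellipse centred at the origin, transverse to
the vector field $\xi\mapsto A\xi$ and parametrised anticlockwise by
$u(\vartheta)$ for $\vartheta\in\R/2\pi\mathbb{Z}$. For small $r$, let $U_r$ be
the interior of $rE$. We write the exit point of $B^\eps$ from $U_r$ as
\begin{equation}\label{eq:exit}
  \sqrt\eps\,\e^{\theta_\eps A}u(\vartheta_\eps)\;,
\end{equation}
and we note that $\theta_\eps\to\infty$.

\begin{lemma}\label{lem:elliptic}
  For $B^\eps$ started at $p$, the variable $\vartheta_\eps$ converges in law to
  a measure $\mathfrak{m}_A$ without atoms. For a fixed parametrised ellipse,
  this measure depends only on $A$, and it is weakly continuous in $A$. If
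  $A=\frac12\operatorname{Id}$, then the direction of $u(\vartheta)$ is uniform
  under $\mathfrak{m}_A$.
\end{lemma}
\begin{proof}
  After dilating the coordinates by $1/\sqrt\eps$, the metrics $g_\eps/\eps$ on
  $U_r/\sqrt\eps$ are uniformly comparable to the metric
  $g^A=|\db\xi|^2+\det(A\xi,\db\xi)^2$ on $\R^2$, and they converge to it
  pointwise. Outside $E$, write $\xi=\e^{\theta A}u(\vartheta)$ with
  $\theta\geq0$. We have $\det\e^{\theta A}=\e^\theta$ and
  $\|\e^{\theta A}\|\leq C\e^{\kappa\theta}$ for some $\kappa<1$. It follows that
  $g^A\asymp|\xi|^2\db\theta^2+\e^{2\theta}\db\vartheta^2$. The function
  \begin{equation*}
    \sigma(\theta,\vartheta)
    =\int_\theta^\infty\e^{-t}\left|\e^{tA}u(\vartheta)\right|\dd t
  \end{equation*}
  tends to zero uniformly as $\theta\to\infty$, and
  $\db\sigma=-\e^{-\theta}|\xi|\dd\theta+O(1)\dd\vartheta$. Hence,
  $g^A\asymp\e^{2\theta}(\db\sigma^2+\db\vartheta^2)$. We send a point outside $E$
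  to $\e^{-\sigma+\im\vartheta}$, and we send $tu(\vartheta)$, for $0\leq t\leq1$,
  to $t\e^{-\sigma(0,\vartheta)+\im\vartheta}$. This is a quasiconformal
  homeomorphism from $(\R^2,g^A)$ onto the unit disc $\mathbb{D}$.

  In this chart, the images of $U_r/\sqrt\eps$ exhaust $\mathbb{D}$, and the
  Beltrami coefficients of $g_\eps$ converge almost everywhere to the coefficient
  $\mu_A$ of $g^A$. We straighten, and we let $\Psi$ be the limiting map. A
  planar Brownian motion enters the exterior of the Jordan curve
  $\Psi(\pt\mathbb{D})$ immediately after hitting the curve, so the exit points
  converge. Therefore, $\vartheta_\eps$ converges in law to the pull-back
  $\mathfrak{m}_A$ under $\Psi$ of the harmonic measure of $\Psi(\mathbb{D})$
  seen from the origin. This measure has no atoms.

  The coefficient $\mu_A$ is locally uniformly bounded away from one and, almost
  everywhere, continuous in $A$. The same argument thus gives the continuity of
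  $\mathfrak{m}_A$. Finally, $\mathfrak{m}_A$ is the law of the limit of
  $\vartheta$ along the Brownian motion of $g^A$ started at the origin. For
  $A=\frac12\operatorname{Id}$, this metric is invariant under rotations and the
  leaves are rays, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Any limit spends zero time in $\car$ by~(\ref{eq:time}). In view of
  Theorem~\ref{thm:limit}, we may assume that the starting point is some
  $p\in\car$. Let $\tau_r^\eps$ be the exit time from a neighbourhood of $p$ of
  diameter $O(r)$. By~(\ref{eq:time}), it tends to zero in probability as
  $\eps\to0$ and then $r\to0$. By tightness, the Prokhorov distance between the
  laws of $B^\eps$ and $B^\eps_{\tau_r^\eps+\cdot}$ tends to zero in the same
  limit. So it suffices to show that the shifted process converges for each
  small $r$.

  By the proof of Theorem~\ref{thm:limit}, this is the case if the exit points
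  converge in law together with their hidden variables. It is also the case if
  the exit points converge in law to a measure carried by leaves without strong
  or weak ends, because on such leaves the law of $Z$ does not depend on $V_0$.

  \smallskip\noindent\emph{Hyperbolic points.}
  We use the chart $\zeta_\eps$ of Lemma~\ref{lem:strong} and a neighbourhood
  whose boundary contains the transversals of a small strong cell. The proof of
  that lemma for finite $v$ applies whenever $\zeta_\eps(z_\eps)$ converges to a
  point of $\Omega$. We apply it at the first time at which
  $|\zeta_\eps(B^\eps)|=r'$. As $r'\to0$, the exit law of a planar Brownian
  motion started anywhere on that circle converges to the exit law from the
  origin. Hence, the exit points and hidden variables converge.

  \smallskip\noindent\emph{Degenerate points.}
  In the coordinates~(\ref{eq:normal}), we have $\alpha=a(x\dd y+f\dd x)$ with
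  $f=O(y^2)$, and we may assume that $|\pt_x|=a=1$ at $p$. Put
  $n=\operatorname{arsinh}(r/\sqrt\eps)$ and consider the chart
  \begin{equation*}
    F=\frac1n\left(\operatorname{arsinh}\left(\frac{x}{\sqrt\eps}\right)
      +\im\,\frac{y}{\sqrt\eps}\right)
    \quad\mbox{over}\quad\left\{|\re F|<1,\ |\ima F|<R\right\}\;.
  \end{equation*}
  There $|y|\leq Rn\sqrt\eps$, so $f/\sqrt\eps\to0$ uniformly. Thus, $g_\eps$ is
  comparable to $\db x^2+(1+x^2/\eps)\dd y^2$, which is a multiple of
  $|\db F|^2$. For a fixed value of $F$ with $\re F\neq0$, we have $x\to0$ and
  $|x|/\sqrt\eps\to\infty$, so the two metrics are asymptotic to each other.
  Straightening and letting $R\to\infty$, we find that the value of $F$ at the
  exit from $\{|x|,|y|<r\}$ converges in law to the exit point of a planar
  Brownian motion from the strip $|\re F|<1$. Its imaginary part is almost surely
  non-zero, so at the exit $y\to0$ and $|y|/\sqrt\eps\to\infty$. The limit is
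  therefore uniform on the four states $((\pm r,0),\pm\infty)$.

  \smallskip\noindent\emph{Nodes.}
  If $A=\frac12\operatorname{Id}$, then the exit point~(\ref{eq:exit}) is
  $ru(\vartheta_\eps)$. Its limit law has no atoms by Lemma~\ref{lem:elliptic}.
  By Theorem~\ref{thm:access}, it is carried by leaves without strong or weak
  ends. Otherwise, in a basis which puts $A$ into Jordan form, the exit point
  $(x,y)$ is
  \begin{equation*}
    \sqrt\eps\left(\e^{\lambda_1\theta_\eps}u_1,\e^{\lambda_2\theta_\eps}u_2\right)
    \mbox{ with }\lambda_1>\lambda_2>0\;,\quad\mbox{or}\quad
    \sqrt\eps\,\e^{\theta_\eps/2}\left(u_1+\theta_\eps u_2,u_2\right)\;,
  \end{equation*}
  where $(u_1,u_2)=u(\vartheta_\eps)$. In the limit, $u_1u_2\neq0$ almost surely.
  Hence, $y/x\to0$ and $|y|/\sqrt\eps\to\infty$, and the signs of $x$ and $y$ are
  determined by those of $u_1$ and $u_2$. So the exit points converge in law to
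  the two points of $rE$ on the $x$-axis, together with their infinite hidden
  variables.
\end{proof}

\section{Quadric surfaces in the Heisenberg group}\label{sec:heis}
We illustrate the rule (R2) and exhibit a focus from which the Brownian motions
do not converge. The Heisenberg group is $\R^3$ with
$\omega=\db z-\frac12(x\dd y-y\dd x)$ and $g=\db x^2+\db y^2$. Suppose that a
piece of $S$ is a graph $z=Q(x,y)$ with $\db Q=0$ at the origin. Then the point
over the origin is characteristic, the coordinates $(x,y)$ are orthonormal
there, and $A$ is the linearisation of
\begin{equation}\label{eq:heis}
  \left(\frac x2-\pt_yQ\right)\pt_x+\left(\frac y2+\pt_xQ\right)\pt_y\;.
\end{equation}

\subsection{Hyperbolic paraboloid}
Let $S$ contain a neighbourhood of the origin in the paraboloid $z=axy$ with
$a>\frac12$, which is studied in~\cite{BBCH} and~\cite{ABPT}. Then
$\lambda=a+\frac12$, and the strong separatrices are the two halves of the
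$y$-axis, on which $w=|y|^{1/\lambda}$. Each visible sector has opening
$\pi(2a+1)/(4a)$. Started on the $y$-axis, the limit moves between its two halves
whenever the planar Brownian motion traverses a hidden sector. Started on the
$x$-axis, it chooses one half of the $y$-axis with probability $\frac12$ on
reaching the origin. It then moves on that half as a reflected Bessel process of
order $1+2/(1+2a)$ for as long as it remains in the paraboloid.

\subsection{Ellipsoid}
At a focus, the exit law from Lemma~\ref{lem:elliptic} rotates as $\eps\to0$. An
ellipsoid without rotational symmetry makes this rotation visible.

\begin{proof}[Proof of Proposition~\ref{propn:focus}]
  At a focus, write $A=\frac12\operatorname{Id}+N$. We take for $E$ an orbit of
  $N$, and we choose its parametrisation and the sign of $\nu$ such that
  $\e^{\theta N}u(\vartheta)=u(\vartheta+\nu\theta)$. The exit
  point~(\ref{eq:exit}) is then
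  \begin{equation*}
    r\,u\left(\vartheta_\eps+2\nu\log r-\nu\log\eps\right)\;.
  \end{equation*}
  If $\nu\log\eps$ converges modulo $2\pi$, this converges in law to a measure
  without atoms. The Brownian motions then converge as in the case
  $A=\frac12\operatorname{Id}$ of the previous proof.

  If $\mathfrak{m}_A$ is not invariant under rotations, then two suitable limits
  of $\nu\log\eps$ give different exit laws for every small $r$. For all but
  countably many $r$, the exit point from $U_r$ is an almost surely continuous
  functional under both limit laws on path space. So these laws are different.

  At the south pole of the ellipsoid in the statement, the quadratic part of $Q$
  is $\frac c2(x^2+y^2/4)$. By~(\ref{eq:heis}),
  \begin{equation*}
    A=\frac12\operatorname{Id}+\frac c2
    \begin{pmatrix}0&-\frac12\\2&0\end{pmatrix}\;.
  \end{equation*}
  Thus $\nu=c/2$, and we can take
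  $u(\vartheta)=(\frac12\cos\vartheta,\sin\vartheta)$ for every $c$. By
  Lemma~\ref{lem:elliptic}, as $c\to0$ the mass given by $\mathfrak{m}_A$ to the
  arc $|\vartheta|\leq\pi/4$ tends to $\arctan(2)/\pi$, which is not $\frac14$.
  Hence, $\mathfrak{m}_A$ is not invariant under rotations for small $c>0$.
\end{proof}

\end{document}
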